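# Tannaka duality over ring spectra by dimension shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wallbridge's neutralized Tannaka duality over an $E_\infty$-ring. One exact functor $K$ measures the failure of reconstruction, and it vanishes on coinduced representations. In the finite case $K$ has a left adjoint, which must be zero. In the flat and positive cases, dimension shifting shows that $K$ vanishes on all objects that are bounded above. No comonadicity theorem is invoked. Two assertions of the original paper are false as written. We give counterexamples to both and prove corrected versions.

## 1. The theorem

### 1.1 Definitions

Categories are $\infty$-categories, grading is homological, and $R$ is an $E_\infty$-ring. The definitions are those of [W, §§5, 7].

A *tensor category* is a presentably symmetric monoidal category under $\mathrm{Mod}_R$. A *tensor functor* is a colimit-preserving symmetric monoidal functor under $\mathrm{Mod}_R$. A *tensor transformation* between tensor functors $\mathcal C\to\mathcal E$ is a tensor functor $\mathcal C\to\mathrm{Fun}(\Delta^1,\mathcal E)$.

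For a tensor functor $f:\mathcal C\to\mathrm{Mod}_R$, write $f_*$ for its right adjoint. For a commutative $R$-algebra $S$, put $f_S=S\otimes_R f$, and let $\mathrm{End}(f)(S)$ be the space of tensor transformations $f_S\to f_S$.

A *pointed rigid category* is a pair $(T,\omega)$. Here $T$ is a small, idempotent-complete, stably symmetric monoidal category under $\mathrm{Perf}_R$ in which every object is dualizable, and $\omega:T\to\mathrm{Perf}_R$ is an exact $R$-linear symmetric monoidal functor. The dualizable objects of $\mathrm{Ind}\,T$ are exactly the objects of $T$, and $\mathrm{End}(\omega)=\mathrm{End}(\mathrm{Ind}\,\omega)$.

An *affine group* is a group object $G=\mathrm{Spec}\,B$ of $\mathrm{CAlg}_R^{op}$. Put $B_n=B^{\otimes_R n}$, and let $BG=|G^\bullet|$ be the classifying prestack, with base point $u:\mathrm{Spec}\,R\to BG$. Then
$$\mathrm{QCoh}(BG)=\lim_{[n]\in\Delta}\mathrm{Mod}_{B_n},\qquad \mathrm{Rep}\,G=\lim_{[n]\in\Delta}\mathrm{Perf}_{B_n}.$$
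Thus $\mathrm{Rep}\,G$ consists of the dualizable objects of $\mathrm{QCoh}(BG)$. It is pointed by the restriction $\omega_G$ of $u^*$.

These limits are the categories of "Segal comodules" with which [W] works. Stackifying $BG$ for a topology in which modules satisfy descent does not change them. Maps between affine groups are the same in every subcanonical topology. So no topology appears below.

The group $G$ is *weakly rigid* if $\mathrm{End}(u^*)\to\mathrm{End}(\omega_G)$ is an equivalence. It is *rigid* if $\mathrm{Ind}(\mathrm{Rep}\,G)\to\mathrm{QCoh}(BG)$ is an equivalence. Rigid groups are weakly rigid.

For connective $R$, we say that $f$ *creates a t-structure* if the preimages of $(\mathrm{Mod}_R)_{\ge0}$ and $(\mathrm{Mod}_R)_{\le0}$ form a t-structure on $\mathcal C$. There are three types $\tau$, each with a standing assumption on $R$.

| $\tau$ | $R$ is | $G$ has type $\tau$ if $B\otimes_R-$ | $f$ has type $\tau$ if it is conservative and |
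|---|---|---|---|
| finite | arbitrary | preserves limits | preserves limits |
| flat | connective | is t-exact | creates a t-structure for which $f_*$ is t-exact |
| positive | bounded and connective | is left t-exact | creates a t-structure |

The flat condition on $B$ is ordinary flatness [HA, 7.2.2.13, 7.2.2.15]. The functor $B\otimes_R-$ is always conservative, because $R$ is a retract of $B$. Finally, $(T,\omega)$ is *$\tau$-Tannakian* if $\mathrm{Ind}\,\omega$ has type $\tau$.

### 1.2 Statements

Wallbridge's main theorem [W, Theorem 1] and its proof make three assertions.

- **(W1)** $\mathrm{Rep}$ is fully faithful on weakly rigid affine groups.
- **(W2)** Every $\tau$-Tannakian category is $\mathrm{Rep}\,G$ for a weakly rigid $G$ of type $\tau$.
- **(W3)** If $G$ is weakly rigid of type $\tau$, then $\mathrm{Rep}\,G$ is $\tau$-Tannakian.

The printed theorem consists of (W1), (W2) in the finite case, and (W3) in all three cases. The proof in [W, §8] argues for (W1) and for (W2) in all three cases. We settle each of these assertions.

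**Theorem A.**

1. *The functor $G\mapsto(\mathrm{Rep}\,G,\omega_G)$ is fully faithful on the opposite of the category of weakly rigid affine groups.*
2. *Let $(T,\omega)$ be $\tau$-Tannakian. Then $G=\mathrm{End}(\omega)$ is an affine group of type $\tau$, and the following hold.*
   - *(a) In the finite case, $T\simeq\mathrm{Rep}\,G$ and $G$ is rigid.*
   - *(b) In the positive case, and in the flat case with $R$ bounded, $T\simeq\mathrm{Rep}\,G$ and $G$ is weakly rigid.*
   - *(c) In the flat case over any connective $R$, $\mathrm{QCoh}(BG)$ is the left completion $\lim_n(\mathrm{Ind}\,T)_{\le n}$. If $\mathrm{Ind}\,T$ is left complete, then $T\simeq\mathrm{Rep}\,G$ and $G$ is rigid.*
3. *If $G$ has type $\tau$, then $u^*:\mathrm{QCoh}(BG)\to\mathrm{Mod}_R$ has type $\tau$. Hence $\mathrm{Rep}\,G$ is $\tau$-Tannakian if $G$ is also rigid.*

Thus (W1) and the finite and positive cases of (W2) hold with their original hypotheses. The printed theorem holds word for word once "weakly rigid" is replaced by "rigid". The assertions to which we have added a hypothesis cannot be proved as they stand:

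**Theorem B.** *Assertion (W3) is false for all three types, already over $\mathbb F_2$. The flat case of (W2) is false over the unbounded ring $\mathbb Q[v]$, $|v|=2$.*

### 1.3 Previous work and what is new

The duality was conjectured by Toën [T]. Iwanari [I] proved that $\mathrm{End}(\omega)$ is representable and established its universal property. Lurie [L], Bhatt–Halpern-Leistner [BH], Stefanich [S] and Mundinger–Sahai [MS] study the related problem of recovering maps of stacks from tensor functors. Nuiten–Toën [NT] prove a recognition theorem over discrete rings for categories with an additional $\Theta$-structure. I know of no other proof in the generality of [W].

Wallbridge proves representability by presenting $T$ through free symmetric monoidal categories on graphs. For reconstruction he identifies $\mathrm{QCoh}(BG)$ with a category of comodules, resolves each comodule cosimplicially, and commutes the fibre functor with the totalization. The shortest standard version of this argument uses Barr–Beck–Lurie and comonadic descent [HA, §§4.7.3, 4.7.5]. It also needs a lemma on totalizations of uniformly bounded objects, as in [G, §2].

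The proof below needs none of these steps. Lemma 1 gives representability and, applied to $u^*$, recovers $G$. Reconstruction then follows from two short vanishing arguments, Steps 2 and 3 of §5. These arguments and Theorem B are the new contributions.

Several ideas are borrowed. Module categories are used to compute $\mathrm{End}(u^*)$ in [W, §8], and the recognition of module categories is standard [MNN, Proposition 5.29]. The passage to dualizable objects in Step 4 is Wallbridge's. Dimension shifting is the classical device of Cartan–Eilenberg and Grothendieck. No result of [W] is used.

## 2. Background

We use three general facts. None concerns groups or descent.

**(F1)** Let $A$ be a commutative algebra in a tensor category $\mathcal C$, and let $g:\mathcal C\to\mathcal E$ be a tensor functor. The space of tensor functors $h:\mathrm{Mod}_A(\mathcal C)\to\mathcal E$ under $\mathcal C$ is equivalent to $\mathrm{Map}_{\mathrm{CAlg}(\mathcal E)}(gA,1)$. The equivalence applies $h$ to the multiplication $A\otimes A\to A$ [HA, 4.8.5.11, 4.8.5.21].

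**(F2)** Suppose that a map of diagrams of categories has termwise right adjoints, and that these commute with the transition functors via the base-change maps. Then its limit has a right adjoint, computed termwise [HA, 4.7.4.18].

**(F3)** For any $E_\infty$-ring $S$, the category $\mathrm{Mod}_S$ has a t-structure whose connective part is generated by $S$ under colimits and extensions. Its coconnective objects are the modules with $\pi_i=0$ for $i>0$. For connective $S$ this is the usual t-structure, and it is left complete [HA, 1.4.4.11, 7.1.1.13].

We also use the adjoint functor theorem [HTT, 5.5.2.9] and the fact that limits over $\Delta$ can be computed over its subcategory $\Delta_{\rm inj}$ of injections [HTT, 6.5.3.7]. The right adjoint of a symmetric monoidal functor is lax symmetric monoidal, with monoidal unit and counit [HA, 7.3.2.7].

## 3. The group of a fibre functor

Call a tensor functor $f:\mathcal C\to\mathrm{Mod}_R$ *affine* if $f_*$ preserves colimits and all projection maps
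$$X\otimes f_*M\to f_*(fX\otimes_R M)$$
are equivalences. Put $A=f_*R$ and $B_f=fA$. These are commutative algebras, and the counit is an augmentation $\varepsilon:B_f\to R$. The projection formula gives
$$f_*M\simeq A\otimes_RM,\qquad ff_*M\simeq B_f\otimes_RM. \tag{1}$$
In particular $M$ is a retract of $ff_*M$, so $f_*$ is conservative.

**Lemma 1.** *Let $f$ be affine and let $g:\mathcal C\to\mathrm{Mod}_S$ be a tensor functor. Every tensor transformation $\alpha:g\to f_S$ is invertible, and $\alpha\mapsto\varepsilon_S\circ\alpha_A$ is an equivalence*
$$\mathrm{Map}^\otimes(g,f_S)\simeq\mathrm{Map}_{\mathrm{CAlg}_S}(gA,S).$$
*In particular, $\mathrm{End}(f)=\mathrm{Spec}\,B_f$ is an affine group.*

*Proof.* By (F1), $\varepsilon$ defines a tensor functor $\mathrm{Mod}_A(\mathcal C)\to\mathrm{Mod}_R$ under $\mathcal C$. Its right adjoint lifts $f_*$, so it is conservative and preserves colimits. The unit of this adjunction at a free module is the projection map $X\otimes A\to f_*fX$. Free modules generate under colimits, so the unit is always an equivalence. Hence $\mathrm{Mod}_A(\mathcal C)\simeq\mathrm{Mod}_R$.

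For any tensor category $\mathcal E$, let $f_{\mathcal E}$ be the composite $\mathcal C\to\mathrm{Mod}_R\to\mathcal E$. Since $\mathrm{Mod}_R$ is the initial tensor category, (F1) now says the following for every tensor functor $g':\mathcal C\to\mathcal E$. The space of equivalences $g'\simeq f_{\mathcal E}$ is the space of augmentations $g'A\to1$, via the stated formula.

It remains to show that every $\alpha$ is invertible. Regard $\alpha$ as a tensor functor to $\mathcal E=\mathrm{Fun}(\Delta^1,\mathrm{Mod}_S)$. Its value at $A$ is the arrow $gA\to f_SA$, which is augmented by $\varepsilon_S$. Thus $\alpha\simeq f_{\mathcal E}$, and $f_{\mathcal E}$ takes values in invertible arrows. ∎

This description is natural. Suppose that $f=f'\varphi$, where $\varphi$ is a tensor functor and both $f$ and $f'$ are affine. Let $\beta:\varphi f_*\to f'_*$ be adjoint to the counit $f'\varphi f_*\to\mathrm{id}$. Naturality of transformations $f'_S\to f'_S$ at the algebra map $\beta_R$ shows that
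$$\text{the restriction }\mathrm{End}(f')\to\mathrm{End}(f)\text{ is }\mathrm{Spec}\text{ of }f'\beta_R:B_f\to B_{f'}. \tag{2}$$

**Lemma 2.** *(i) For every pointed rigid category, $\mathrm{Ind}\,\omega$ is affine. (ii) For every affine group $G$, the functor $u^*$ is conservative and affine, and $G\to\mathrm{End}(u^*)$ is an equivalence.*

*Proof.* (i) The functor preserves compact objects, so its right adjoint preserves colimits. The projection formula holds for dualizable $X$ by adjunction. It extends to all $X$ by colimits.

(ii) The $n$th term of an object $E$ is equivalent to $B_n\otimes_Ru^*E$, so $u^*$ is conservative.

Put $P_n=G^n\times_{BG}\mathrm{Spec}\,R\simeq G^{n+1}$. Colimits of prestacks are universal, so $|P_\bullet|=\mathrm{Spec}\,R$. Hence $u^*$ is the limit of the extensions of scalars along the maps $P_n\to G^n$. These maps are pullbacks of one another, so the restrictions of scalars commute with the transition functors. By (F2), $u_*$ is termwise restriction of scalars.

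It follows that $u_*$ preserves colimits and satisfies the projection formula. Taking $n=0$ also shows that the base-change map $u^*u_*R\to B$ is an equivalence. The tautological point of $G(B)$ is the homotopy in the pullback square $G=\mathrm{Spec}\,R\times_{BG}\mathrm{Spec}\,R$, and the formula of Lemma 1 sends it to this base-change map. So $G\simeq\mathrm{End}(u^*)$. ∎

**Proof of Theorem A(1).** Let $\mathrm{Fib}(T)$ be the prestack that sends $S$ to the space of exact $R$-linear symmetric monoidal functors $T\to\mathrm{Perf}_S$. It is pointed by $\omega$. By Lemma 1 its loop group is $\mathrm{End}(\omega)$. For any affine group $H$, the definition of $\mathrm{Rep}\,H$ as a limit gives
$$\mathrm{Map}_*(T,\mathrm{Rep}\,H)\simeq\mathrm{Map}_*(BH,\mathrm{Fib}(T))\simeq\mathrm{Map}_{\rm Grp}(H,\mathrm{End}(\omega)). \tag{3}$$
If $G$ is weakly rigid, then $G\simeq\mathrm{End}(u^*)\simeq\mathrm{End}(\omega_G)$ by Lemma 2. Now take $T=\mathrm{Rep}\,G$ in (3). ∎

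## 4. From groups to categories

The next lemma proves Theorem A(3). Write $\mathcal D=\mathrm{QCoh}(BG)$.

**Lemma 3.** *If $G$ has type $\tau$, so does $u^*$. In the flat case $\mathcal D$ is left complete.*

*Proof.* Each face map $G^{n+1}\to G^n$ is isomorphic over $G^n$ to the projection $G\times G^n\to G^n$. Thus $\mathcal D=\lim_{\Delta_{\rm inj}}\mathrm{Mod}_{B_n}$, and every coface functor is equivalent to $B\otimes_R-$. In the finite case these functors preserve limits. Limits in $\mathcal D$ are then computed termwise, so $u^*$ preserves them.

In the other two cases, give $\mathrm{Mod}_{B_n}$ the t-structure (F3). The transition functors preserve connective objects, and each functor $B_n\otimes_R-:\mathrm{Mod}_R\to\mathrm{Mod}_{B_n}$ is t-exact.

For $E\in\mathcal D$, the modules $\tau_{\ge0}E_n$ therefore form a cosimplicial $B_\bullet$-module. It again lies in $\mathcal D$: writing $E_n\simeq B_n\otimes_RM$, we have for every $[n]\to[m]$
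$$B_m\otimes_{B_n}\tau_{\ge0}E_n\simeq B_m\otimes_R\tau_{\ge0}M\simeq\tau_{\ge0}E_m.$$
If $u^*X$ lies in degrees $\ge0$ and $u^*Y$ in degrees $<0$, then
$$\mathrm{Map}(X,Y)=\lim_n\mathrm{Map}_{B_n}(X_n,Y_n)$$
is a limit of contractible spaces. So $u^*$ creates a t-structure, with termwise truncations.

In the flat case $u^*u_*\simeq B\otimes_R-$ is t-exact, hence so is $u_*$. Also $\mathcal D$ is a limit of left complete categories along t-exact functors. Since limits commute with limits, $\mathcal D\simeq\lim_k\mathcal D_{\le k}$. ∎

## 5. From categories to groups

We prove Theorem A(2). Let $(T,\omega)$ be $\tau$-Tannakian, and put
$$\mathcal C=\mathrm{Ind}\,T,\quad f=\mathrm{Ind}\,\omega,\quad G=\mathrm{End}(f)=\mathrm{Spec}\,B,\quad\mathcal D=\mathrm{QCoh}(BG).$$
By (1), $B\otimes_R-\simeq ff_*$. The functor $f_*$ preserves limits, and it is left t-exact whenever $f$ is t-exact. In the flat case it is t-exact by hypothesis. So $G$ has type $\tau$, and Lemma 3 applies to $\mathcal D$.

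Under (3), the identity of $G$ gives a pointed functor $T\to\mathrm{Rep}\,G$. Extend it to a tensor functor $\varphi:\mathcal C\to\mathcal D$, with right adjoint $\psi$. Since $u^*\varphi=f$, the functor $\varphi$ is conservative. Apply $u^*$ to the counit $\varphi\psi E\to E$ and define an exact functor
$$K:\mathcal D\to\mathrm{Mod}_R,\qquad K(E)=\mathrm{fib}(f\psi E\to u^*E).$$

Since $u^*$ is conservative, $K(E)=0$ exactly when the counit at $E$ is an equivalence. If $K(\varphi X)=0$, then the unit at $X$ is also an equivalence, by the triangle identity and the conservativity of $\varphi$. Therefore
$$\varphi:\varphi^{-1}(\ker K)\to\ker K\ \text{ is an equivalence, with inverse }\psi. \tag{4}$$

**Step 1: $Ku_*=0$.** The composite $G\to\mathrm{End}(u^*)\to\mathrm{End}(f)$ is the identity by construction. The first map is an equivalence by Lemma 2, so the second is too. By (2) and the conservativity of $u^*$, the map $\beta:\varphi f_*\to u_*$ is an equivalence at $R$. Both functors preserve colimits, so $\beta$ is an equivalence. Under the identification $f_*=\psi u_*$, the map $\beta$ is the counit $\varphi\psi u_*\to u_*$.

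**Step 2: in the finite case, $K=0$.** The functors $f$, $\psi$ and $u^*$ are accessible and preserve limits. Hence so does $K$, and it has a left adjoint $L$. The composite $u^*L$ is left adjoint to $Ku_*=0$, so $u^*L=0$. Thus $L=0$, and so $K=0$.

By (4), $\varphi$ is an equivalence. Passing to dualizable objects gives $T\simeq\mathrm{Rep}\,G$, and then $\mathrm{Ind}(\mathrm{Rep}\,G)\simeq\mathcal D$. This proves (a).

**Step 3: in the flat and positive cases, $K$ vanishes on each $\mathcal D_{\le n}$.** The functor $\varphi$ is t-exact, so $\psi$ is left t-exact. Thus $K$ sends $\mathcal D_{\le n}$ into $(\mathrm{Mod}_R)_{\le n}$.

For $E\in\mathcal D_{\le n}$, let $E'$ be the cofibre of the unit $E\to u_*u^*E$. This unit has a retraction after applying $u^*$. So $u^*E'$ is a summand of $B\otimes_Ru^*E$, and hence $E'\in\mathcal D_{\le n}$. By Step 1, $K(E)\simeq K(E')[-1]$. Iterating gives
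$$\pi_iK(E)\cong\pi_{i+1}K(E')\cong\pi_{i+2}K(E'')\cong\cdots,$$
and these groups vanish once the index exceeds $n$. So $K(E)=0$.

By (4), the t-exact functor $\varphi$ restricts to equivalences $\mathcal C_{\le n}\simeq\mathcal D_{\le n}$. In the flat case $\mathcal D$ is left complete, so $\varphi$ exhibits it as the left completion of $\mathcal C$. If $\mathcal C$ is left complete, then $\varphi$ is an equivalence and we conclude as in Step 2. This proves (c).

**Step 4: bounded $R$.** In case (b), perfect $R$-modules are bounded above. So $K$ vanishes on $\mathrm{Rep}\,G$ by Step 3. The counit is monoidal, so for $E,F\in\mathrm{Rep}\,G$ the maps
$$1\to\psi1,\qquad\psi E\otimes\psi F\to\psi(E\otimes F)$$
become equivalences after applying $\varphi$. They are therefore equivalences.

Thus $\psi$ is symmetric monoidal on $\mathrm{Rep}\,G$. It carries $\mathrm{Rep}\,G$ into the dualizable objects of $\mathcal C$, that is, into $T$. By (4), $T\simeq\mathrm{Rep}\,G$. Step 1 then gives $\mathrm{End}(u^*)\simeq\mathrm{End}(\omega)\simeq\mathrm{End}(\omega_G)$, so $G$ is weakly rigid. This proves (b) and completes the proof of Theorem A. ∎

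## 6. Proof of Theorem B

This section is not needed for Theorem A.

### 6.1 Weak rigidity does not suffice in (W3)

Let $R=\mathbb F_2$ and let $G=\mathrm{Spec}(R\times R)$ be the constant group $\mathbb Z/2$. It has all three types. The category $\mathrm{Rep}\,G$ consists of perfect complexes with a $\mathbb Z/2$-action. Put $f=\mathrm{Ind}\,\omega_G$.

The regular representation $u_*R$ lies in $\mathrm{Rep}\,G$, where it represents $X\mapsto\mathrm{Map}(\omega_GX,R)$. It is therefore $f_*R$. By (2), applied to $\mathrm{Ind}(\mathrm{Rep}\,G)\to\mathrm{QCoh}(BG)$, the group $G$ is weakly rigid.

Now $H^*(\mathbb Z/2,\mathbb F_2)=\mathbb F_2[z]$, with $z:1\to1[1]$. In $\mathrm{Ind}(\mathrm{Rep}\,G)$ form
$$X=\mathrm{colim}\,(1\xrightarrow{z}1[1]\xrightarrow{z}1[2]\to\cdots).$$
Then $X\ne0$, because $1$ is compact and $z$ is not nilpotent. But $f(z)\in\pi_{-1}R=0$, so $fX=0$. Thus $f$ is not conservative, and $\mathrm{Rep}\,G$ is not Tannakian of any type. This is the phenomenon behind Wieland's unfaithful Galois extension [R].

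### 6.2 The flat case of (W2) fails over an unbounded ring

The argument in [W, §8] identifies $\mathrm{Ind}\,T$ with its left completion. The following example shows that both this step and its conclusion can fail.

For $n\ge1$, let $\mathfrak m_n$ be the augmentation ideal of the exterior algebra over $\mathbb Q$ on a block of $n$ variables of degree $-1$. Put
$$\mathfrak m=\bigoplus_{n\ge1}\mathfrak m_n,\qquad\Lambda=\mathbb Q\oplus\mathfrak m,\qquad\mathfrak m_n\mathfrak m_{n'}=0\ \text{ for }n\ne n'.$$
Let $R=\mathbb Q[v]$ with $|v|=2$, and let $\Gamma=\Lambda\otimes_{\mathbb Q}R$. With zero differential these are $E_\infty$-rings. Take $T=\mathrm{Perf}_\Gamma$ and $\omega=R\otimes_\Gamma-$. Then $\mathrm{Ind}\,T=\mathrm{Mod}_\Gamma$, and $f=\mathrm{Ind}\,\omega$ is $\mathbb Q\otimes_\Lambda-$.

*The functor $f$ is conservative.* Suppose $fM=0$. Each $\Lambda$-module $\mathfrak m_n$ is a finite extension of shifts of $\mathbb Q$, so $\mathfrak m\otimes_\Lambda M=0$. The cofibre sequence $\mathfrak m\to\Lambda\to\mathbb Q$ gives $M=0$.

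*It creates a t-structure.* Give $\mathrm{Mod}_\Gamma$ the t-structure (F3). Since $f\Gamma=R$, the functor $f$ is right t-exact. The bar construction gives an exhaustive increasing filtration of $fM$ with quotients $(\mathfrak m[1])^{\otimes s}\otimes_{\mathbb Q}M$, for $s\ge0$. Since $\mathfrak m[1]$ is coconnective, $f$ is also left t-exact. A conservative t-exact functor creates the t-structure of its source.

*Its right adjoint is t-exact.* We have $ff_*N\simeq(\mathbb Q\otimes_\Lambda\mathbb Q)\otimes_{\mathbb Q}N$. So it suffices to show that $\mathbb Q\otimes_\Lambda\mathbb Q$ is concentrated in degree $0$. We use the standard Koszul filtration argument (cf. [CTV]).

Give each variable weight $1$. For a set $I$ of variables, let $H(I,w)$ be the weight $w$ part of the derived tensor product $\mathbb Q\otimes_\Lambda\Lambda/(I)$. For a variable $x\notin I$, let $J$ consist of $I$, $x$ and all variables outside the block of $x$. The ideal generated by $x$ in $\Lambda/(I)$ is a copy of $\Lambda/(J)$, shifted by degree $-1$ and weight $1$. This gives cofibre sequences
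$$H(I,w)\to H(I\cup\{x\},w)\to H(J,w-1).$$
Now $H(I,w)=0$ for $w<0$, and $H(\emptyset,w)$ is concentrated in degree $0$. Induct on $w$. For fixed $w$, induct on the size of a finite set $I$, and pass to infinite $I$ by filtered colimits. This shows that every $H(I,w)$ is concentrated in degree $0$. Taking $I$ to be the set of all variables proves the claim.

So $(T,\omega)$ is flat Tannakian.

*The category $T$ is not $\mathrm{Rep}\,G$ for any flat $G$.* Otherwise, comparing endomorphisms of the unit would give an equivalence of $R$-modules $\Gamma\simeq\lim_\Delta B_n$, with every $B_n$ connective.

Call an $R$-module $M$ *complete* if $M\to\lim_jM\otimes_RR/v^j$ is an equivalence. Connective modules are complete, since $|v|>0$. Limits of complete modules are complete, since each $R/v^j$ is perfect. So $\Gamma$ would be complete. But on $\pi_0$ its completion map is
$$\bigoplus_{j\ge0}\Lambda_{-2j}\,v^j\longrightarrow\prod_{j\ge0}\Lambda_{-2j}\,v^j.$$
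This is not surjective, because every $\Lambda_{-2j}$ is nonzero. ∎

## 7. A remark on changing the fibre functor

Wallbridge passes to an unpointed statement [W, Theorem 2] through the local uniqueness of fibre functors. We do not treat that statement in full, but Lemma 1 gives local uniqueness at once.

**Proposition.** *Suppose that $(T,\omega)$ and $(T,\nu)$ are $\tau$-Tannakian. In the flat and positive cases, suppose that they create the same t-structure. Then $\nu_Q\simeq\omega_Q$ for a commutative $R$-algebra $Q$ such that $Q\otimes_R-$ is conservative and satisfies the condition of type $\tau$ in the table.*

*Proof.* Put $f=\mathrm{Ind}\,\omega$, $g=\mathrm{Ind}\,\nu$ and $Q=gf_*R$. By (1), $Q\otimes_R-\simeq gf_*$, and both factors have the required properties. Apply Lemma 1 to $g_Q$ and the multiplication $Q\otimes_RQ\to Q$. ∎

The hypothesis on t-structures, omitted in [W], is needed. On $\mathrm{Rep}\,\mathbb G_m$ over $\mathbb Q$, both $V\mapsto\bigoplus V_n$ and $V\mapsto\bigoplus V_n[2n]$ are flat fibre functors. If they agree over $Q$, then $Q\simeq Q[2]$. This is impossible for a nonzero coconnective $Q$.
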